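\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Mon}{\mathsf{M}}
\newcommand{\Sec}{\mathsf{S}}
\newcommand{\SecC}{\mathsf{S}^{\mathrm{Cohen}}}
\newcommand{\Germ}{\mathfrak{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ct}{\mathrm{Ct}}
\newcommand{\Thin}{\mathrm{Thin}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{On the monadic theory of the real line\\ and the Cohen extension}
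\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the monadic theory of the real line need not be recursive in the second order theory of the continuum as computed after adding a Cohen real. This answers a question of Shelah. More precisely, there is a generic extension of $L$ satisfying GCH in which the latter theory is constructible and the former is not. In particular, one Cohen real can change the monadic theory of the real line. The proof also gives a model of $V=\HOD\neq L$ in whose Cohen extension $\HOD$ is $L$. Previously, Gurevich and Shelah had shown under CH, and Shelah in ZFC, that a reduction in the opposite direction always exists.
\end{abstract}

\section{Introduction}

The \emph{monadic theory of the real line} is the set $\Mon$ of sentences that are true in $(\R,<)$ when the quantifiers range over points and over arbitrary sets of points. Let $\Sec$ be the full second order theory of a set of cardinality $2^{\aleph_0}$. Let $\SecC$ be the same theory as computed in $V[c]$, where $c$ is a Cohen real over $V$. By homogeneity, $\SecC$ belongs to $V$ and does not depend on $c$.

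In 1975 Shelah \cite{Sh75} proved from CH that $\Mon$ is undecidable, and conjectured that $\Mon$ and $\Sec$ are recursive in each other. Gurevich \cite{Gu79} confirmed the conjecture under $V=L$. Gurevich and Shelah \cite{GS82} eliminated CH from the undecidability theorem. They then discovered \cite{GS84} that the codings used in these proofs really speak about $V[c]$ rather than $V$. Their work, with CH removed in \cite{Sh88}, gives the bounds
\[
\SecC\le_T\Mon\le_T\Sec .
\]
The appearance of forcing is no accident, since Peano arithmetic has no interpretation of the ordinary kind in $\Mon$ \cite{GS89}. For a recent account, and for the decidability of the Borel version of $\Mon$, see Manthe \cite{Ma}.

Shelah \cite[Question 2.1(1)]{Sh00} asked whether the lower bound is exact:
\begin{enumerate}
\item[(a)] Can $\Mon$ be interpreted in $\SecC$?
\item[(b)] Can one at least show that $\Mon\le_T\SecC$?
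\end{enumerate}
An interpretation gives a recursive translation of sentences, so the following theorem answers both parts negatively.

\begin{theorem}\label{main}
There is a set generic extension of $L$ which satisfies GCH and in which
\[
\SecC\in L,\qquad \Mon\notin L,\qquad \Mon\equiv_T\Sec .
\]
\end{theorem}

A counterexample to (b) has to meet two opposing demands. First, the Cohen real must destroy information. If $V$ is itself a Cohen extension, or if its sets of reals are definable without parameters in third order arithmetic of $V[c]$, then $\Sec\le_T\SecC$ and (b) holds. It is known that $V$ can be undefinable in $V[c]$ even from small parameters \cite{GJ}, but we need more, namely that the \emph{theory} of $V$ is lost. Second, the lost information must be recovered by monadic means, although the known codings see only what happens near a Cohen generic point of the line.

Our method comes from the work of Saarinen, V\"a\"an\"anen and Woodin on the categoricity of complete second order theories \cite[Section 5]{SVW}. They too need to recognize a ground model after Cohen forcing. Adapting an argument of Woodin \cite{Wo}, they make a countably closed preparation of length $\omega_2$. Any given object of size $\aleph_1$ appears at an intermediate stage of the preparation and has to respond to the next generic set. By running several descending sequences of conditions against a name for the response, one writes a prescribed pattern into its initial segments. They combine this with homogeneity, which makes a second order theory independent of a generic real.

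We use both ideas. However, we must not prepare $V$ in their manner, for this would make $V$ definable in $V[c]$. Instead we prepare only $L$, add a suitable real $y$ afterwards, and let the patterns consist of Boolean values of statements about $y$. Homogeneity then hides $y$ from $\SecC$, while the preparation reveals it to $\Mon$.

\medskip

\noindent\emph{Notation:} Intervals are non-empty and open. A \emph{perfect} set is a non-empty compact set without isolated points, and a \emph{portion} of it is a non-empty intersection with an interval. A set of reals is \emph{Luzin} if it meets every nowhere dense set in a countable set. Borel sets and functions are identified with their codes. $\Fn(I,J,\omega_1)$ is the poset of countable partial functions from $I$ to $J$. We shall use Easton's lemma (cf.\ \cite[Lemma 15.19]{Je}) in the following form. If $\bQ$ is countably closed and $\bP$ is c.c.c., then $\bP$ remains c.c.c.\ after forcing with $\bQ$, and every countable set of ordinals in the extension by $\bQ\times\bP$ is in the extension by $\bP$.

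\section{Germs at a Cohen real}

In this section we assume CH. We prove a version of the interpretation of Gurevich and Shelah \cite{GS84} which keeps track of all sets of reals of $V$. The following result will be used without proof.

\begin{theorem}[Gurevich \cite{Gu77}]\label{count}
Assume CH. There is a monadic formula $\chi(X)$ such that $(\R,<)\models\chi(X)$ if and only if $X$ is countable.
\end{theorem}

We regard Cohen forcing as the set of intervals ordered by inclusion. Let $c$ be the generic real. We say that something happens \emph{near $c$} if it happens inside some interval of $V$ containing $c$. Two sets of reals in $V$ have the same \emph{germ} if they agree near $c$. The germ of $X$ is written $[X]$.

In $V[c]$, let $\Germ$ be the set of all germs with the following three relations. Each of them is declared to hold if some interval $J$ containing $c$ satisfies the stated condition in $V$.
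\begin{itemize}
\item $[X]\le[Y]$: $X\cap J\subseteq Y$.
\item $\Ct([X])$: $X\cap J$ is countable.
\item $\Thin([X],[E],[W])$: if $P\subseteq J$ is perfect and $P\cap E\subseteq X$, then $P\cap W$ is countable.
\end{itemize}
These conditions pass to subintervals and depend only on the parts of the sets inside $J$. Hence the relations are well defined. The order $\le$ makes $\Germ$ a Boolean algebra.

\begin{lemma}\label{translate}
From a first order formula $\phi(x_1,\dots,x_n)$ in the vocabulary of $\Germ$ we can compute a monadic formula $\phi^*(J,X_1,\dots,X_n)$ which holds in $(\R,<)$ if and only if the interval $J$ forces $\Germ\models\phi([X_1],\dots,[X_n])$.
\end{lemma}

\begin{proof}
The three conditions above are monadic by Theorem~\ref{count}. An interval $J$ forces an atomic formula if and only if the intervals satisfying the corresponding condition are dense below $J$. Conjunction and negation are treated by the usual clauses for forcing. Finally, every element of $\Germ$ is the germ of a set in $V$. So $J$ forces $\exists x\,\psi(x)$ if and only if densely many $J'\subseteq J$ satisfy $\exists X\,\psi^*(J',X)$.
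\end{proof}

The next lemma is a variant of Shelah's diagonalization over perfect sets \cite[Section 7]{Sh75}. An edge of a graph is a two-element set.

\begin{lemma}\label{graph}
Suppose $E$ is a Luzin set and $G$ is a graph on $E$. There is $W\subseteq\R$ such that for every $X\subseteq E$ in $V$, $\Thin([X],[E],[W])$ holds if and only if $X$ contains no edge of $G$ near $c$.
\end{lemma}

\begin{proof}
Call a perfect set \emph{free} if it contains no edge, and \emph{rich} if each of its portions contains an edge. If $Q$ is free and $P$ is rich, then $Q\cap P$ is nowhere dense in $P$. List the free sets as $Q_\alpha$ and the rich sets as $P_\alpha$, $\alpha<\omega_1$, each rich set occurring uncountably often. (If there are no rich sets, let $W=\emptyset$.) By the Baire category theorem we can choose distinct points $w_\alpha\in P_\alpha\setminus\bigcup_{\beta<\alpha}Q_\beta$. The set $W$ of these points meets each free set countably and each rich set uncountably.

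If $X\cap J$ contains no edge, then every perfect $P\subseteq J$ with $P\cap E\subseteq X$ is free. This proves one implication. For the other it suffices, by genericity, to show the following: if every subinterval of $J$ contains an edge inside $X$, then there is a rich $P\subseteq J$ with $P\cap E\subseteq X$.

Suppose $F$ is a perfect set each portion of which contains an edge inside $X$, and $Y$ is a countable set disjoint from $X$. We choose non-empty finite sets $S_0\subseteq S_1\subseteq\cdots$ inside $F\cap X$ and closed sets $U_0\supseteq U_1\supseteq\cdots$. The set $U_n$ is a neighbourhood of $S_n$ of measure less than $2^{-n}$ which omits the $n$th point of $Y$. To get $S_{n+1}$ we add, for each $x\in S_n$, an edge inside $F\cap X$ which lies in the interior of $U_n$ and within distance $2^{-n}$ of $x$. The closure of $\bigcup_nS_n$ is a nowhere dense perfect subset of $F\setminus Y$, and each of its portions contains an edge inside $X$.

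Apply this first to a closed subinterval of $J$ and $Y=\emptyset$, obtaining $F'$. Since $E$ is Luzin, $Y'=(F'\cap E)\setminus X$ is countable. A second application, to $F'$ and $Y'$, gives $P$.
\end{proof}

Let us call $D\subseteq\R$ \emph{suitable} if it is Luzin and uncountable in every interval. Suitable sets exist by CH, and suitability is a monadic property. Let $I_D$ be the set of germs of countable subsets of $D$. It is definable in $\Germ$ from $[D]$. It has cardinality $\aleph_1$ in $V[c]$, because $D$ contains $\aleph_1$ disjoint countable dense sets.

\begin{lemma}\label{relations}
For each $n$ we can compute a first order formula $\psi_n$ such that, for suitable $D$, every $n$-ary relation on $I_D$ in $V[c]$ is defined on $I_D$ by $\psi_n$ with some parameters from $\Germ$.
\end{lemma}

\begin{proof}
Let $\dot R$ be a name for the relation, which we may assume to be non-empty. List as $(J_\alpha,A^\alpha_1,\dots,A^\alpha_n)$, $\alpha<\omega_1$, all tuples such that $J_\alpha$ is a rational interval, the $A^\alpha_i$ are countable subsets of $D$, and $J_\alpha\Vdash\dot R([A_1^\alpha],\dots,[A^\alpha_n])$.

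Choose pairwise disjoint countable sets $Z_\alpha\subseteq J_\alpha\setminus D$, with $Z_\alpha$ dense in $J_\alpha$ and disjoint from the first $\alpha$ closed nowhere dense sets. This is possible because a comeagre subset of an interval contains a nowhere dense perfect set, and such a set meets $D$ countably. Let $Z=\bigcup_\alpha Z_\alpha$. Then $E=D\cup Z$ is Luzin. Consider the following graphs on $E$:
\begin{itemize}
\item $G_0$ joins the points of $Z_\alpha$ to the points of $Z_\beta$ whenever $\alpha\ne\beta$.
\item $G_i^+$ joins the points of $Z_\alpha$ to the points of $D\setminus A^\alpha_i$.
\item $G_i^-$ joins the points of $Z_\alpha$ to the points of $A^\alpha_i$.
\end{itemize}
Let $W_0,W_i^+,W_i^-$ be given by Lemma~\ref{graph}. The formula $\psi_n(x_1,\dots,x_n)$ says that there is a non-zero germ $z\le[Z]$ such that $\Thin(z,[E],[W_0])$ and, for all $i$,
\[
\Thin(z\vee x_i,[E],[W_i^+])\quad\text{and}\quad\Thin(z\vee([D]-x_i),[E],[W_i^-]).
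\]
If the relation holds of $x_1,\dots,x_n$, there is $\alpha$ with $c\in J_\alpha$ and $x_i=[A_i^\alpha]$ for all $i$. Then $z=[Z_\alpha]$ is a witness. Conversely, let $z$ be a witness. The first clause gives $z\le[Z_\alpha]$ for some $\alpha$. Since $z\neq0$, we have $c\in J_\alpha$. The other clauses then give $x_i\le[A^\alpha_i]$ and $[A_i^\alpha]\le x_i$. So the relation holds.
\end{proof}

Thus a quantifier over relations on $I_D$ can be replaced by quantifiers over the parameters of $\psi_n$. Together with Lemma~\ref{translate} this yields:

\begin{corollary}\label{second}
Let $\phi(x)$ be a formula in the vocabulary of $\Germ$ in which we also allow quantifiers over all relations on the set of countable germs below $x$. We can compute from $\phi$ a monadic sentence which is true in $(\R,<)$ if and only if, for some suitable $D$, Cohen forcing forces $\Germ\models\phi([D])$.\qed
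\end{corollary}

\section{Hiding a real}

We now construct a real $y$ which is definable in $L[y]$ but is not ordinal definable after a Cohen real is added. The construction follows that of Jensen's $\Pi^1_2$ singleton \cite{Jen}. Kanovei and Lyubetsky \cite{KL} gave a version of Jensen's forcing which is invariant under a countable group of the ground model. Our version is invariant under multiplication by a Cohen generic element of a group, and yet has only one generic real in its own extension.

Let $F$ be the free group on the set $2^\omega$. Restriction maps $F$ onto the free group on $2^n$ for each $n$. Composing these maps with all homomorphisms into finite symmetric groups, listed recursively, we get homomorphisms $F\to\Sigma_i$, $i<\omega$. Free groups are residually finite, so these homomorphisms embed $F$ in $\prod_i\Sigma_i$. Let $\X$ be the closure of $F$ in this product. It is a compact metrizable group whose open normal subgroups form a base at the identity. We regard its points as reals.

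The generators of $F$ and their inverses form a Cantor set $T=T^{-1}\subseteq\X$. The \emph{Cayley graph} on $\X$ joins $w$ to $wt$ for all $t\in T$. It has no cycles, and this remains true in generic extensions. Let $\bC$ be the set of non-empty relatively clopen subsets of $T$, ordered by inclusion. This is a form of Cohen forcing.

\begin{theorem}\label{hide}
In $L$ there is a c.c.c.\ poset $\bP$ of cardinality $\aleph_1$, definable in $L_{\omega_2}$ without parameters, which consists of compact subsets of $\X$ ordered by inclusion. Every $\bP$-generic filter over $L$ has the form $\{K\in\bP:y\in K\}$ for a unique $y\in\X$, and $y\notin L$. Calling such points $y$ \emph{generic}, we have:
\begin{enumerate}
\item For every Borel $f\colon\X\to\X$ in $L$ there is a countable predense set $\cK(f)\subseteq\bP$ in $L$ such that every generic $y$ satisfies $f(y)=y$ or $f(y)\notin\bigcup\cK(f)$.
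\item Every sentence with parameters in $L$ is decided by the weakest condition of $\bP\times\bC$.
\item In the extension by $\bP\times\bC$, every comeagre subset of $\omega^\omega$ has an element in $L$.
\end{enumerate}
\end{theorem}

The poset will be the union of a chain of countable families of the following kind.

\begin{definition}
A \emph{system} is a family $P$ of non-empty compact subsets of $\X$ which contains all non-empty clopen sets and satisfies the following for all $K,K'\in P$ and $s\in\bC$.
\begin{enumerate}
\item[(S1)] Some member of $P$ is contained in $K\cap K'$ or in $K\setminus K'$.
\item[(S2)] There are $K''\in P$ and $s'\in\bC$ with $s'\subseteq s$ and $K''s'\subseteq K$.
\item[(S3)] There are $K_0,\dots,K_n\in P$ and $s_1,\dots,s_n\in\bC$ with $K_0\subseteq K$, $K_n\subseteq K'$, and $K_{i-1}s_i\subseteq K_i$ for $1\le i\le n$.
\end{enumerate}
\end{definition}

The non-empty clopen sets form a system, by the continuity of multiplication and the density of $F$. The union of a chain of systems is a system.

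Let $N$ be a transitive model of $\mathrm{ZFC}^-$ containing a system $P$, ordered by inclusion. We say that $y\in\X$ is \emph{generic over $N$} if $y\in\bigcup D$ for every dense $D\subseteq P$ in $N$. By (S1) and compactness, the $P$-generic filters over $N$ are exactly the sets $\{K\in P:y\in K\}$ for such $y$. We identify $P\times\bC$ with the set of \emph{rectangles} $K\times s$ and define generic pairs $(y,t)$ in the same way. Thus $(y,t)$ is generic if and only if $y$ is generic and $t$ is Cohen over $N[y]$.

\begin{lemma}\label{move}
If $(y,t)$ is generic over $N$, then so is $(yt,t^{-1})$. If moreover $yt\in K\in P$, then there is a rectangle $K'\times s$ containing $(y,t)$ with $K's\subseteq K$.
\end{lemma}

\begin{proof}
The map $\theta(w,u)=(wu,u^{-1})$ is an involution of $\X\times T$. By (S2), for every rectangle $R$ there is a rectangle $R'$ with $\theta(R')\subseteq R$, that is, $R'\subseteq\theta(R)$. Let $D\in N$ be a dense set of rectangles. Given a rectangle $R_0$, choose rectangles $R_1\subseteq\theta(R_0)$, then $R_2\subseteq R_1$ in $D$, and then $R_3\subseteq\theta(R_2)$. We get $R_3\subseteq R_0$ and $\theta(R_3)\subseteq R_2$.

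So the rectangles which $\theta$ maps into a member of $D$ are dense, and one of them contains $(y,t)$. This proves the first claim. For the second, let $D$ consist of the rectangles that are contained in or disjoint from $K\times T$.
\end{proof}

The following lemma is the successor step of the construction.

\begin{lemma}\label{extend}
Suppose $N$ is a countable transitive model of $\mathrm{ZFC}^-$ containing a system $P$ and a Borel function $f\colon\X\to\X$. There is a countable family $\cK$ such that:
\begin{enumerate}
\item[(a)] $P\cup\cK$ is a system, and $\cK$ is dense in it.
\item[(b)] Every dense subset of $P$ in $N$ is predense in $P\cup\cK$.
\item[(c)] For $K\in\cK$, let $D_K$ be the set of $O\in P$ which, over $N$, either force $f(\dot y)=\dot y$ or force $f(\dot y)\in C$ for some clopen $C$ disjoint from $K$. Then $D_K$ is predense in $P\cup\cK$.
\end{enumerate}
\end{lemma}

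\begin{proof}
In this proof, generic means generic over $N$. We first choose a countable set $\Gamma$ of generic points which is connected in the Cayley graph and has two properties:
\begin{itemize}
\item If $x$ and $xt$ are in $\Gamma$, where $t\in T$, then $(x,t)$ is generic.
\item For every $x\in\Gamma$ the set $\{t\in T:xt\in\Gamma\}$ is dense in $T$.
\end{itemize}
To do so, start from one generic point and add one new point $xt$ at a time, where $x$ is already present and $t$ is Cohen over $N[x]$ in a prescribed member of $\bC$. The new point has no other neighbour among the earlier ones, as there are no cycles. So Lemma~\ref{move} gives the first property, and bookkeeping gives the second.

The set $\Gamma$ meets every $K'\in P$. Indeed, the sets $K_0$ from which a chain as in (S3) leads into $K'$ are dense. One of them contains a point of $\Gamma$, and we can follow the chain inside $\Gamma$.

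If $f(w)\ne w$ and $f(w)$ is connected to $w$ in the Cayley graph, let $\sigma(w)\in T$ be the first letter of the reduced word $w^{-1}f(w)$. Otherwise $\sigma(w)$ is undefined. This is a partial Borel function coded in $N$. If $x,xt\in\Gamma$, then $t\notin N[x]$, so $t\ne\sigma(x)$. Hence there is a rectangle $O\times s$ containing $(x,t)$ which is \emph{safe}, in the sense that no generic $w\in O$ has $\sigma(w)\in s$. Let
\[
Z=\{f(x):x\in\Gamma,\ f(x)\ne x\},
\]
and enumerate $\Gamma\cup Z$ as $\{z_n:n<\omega\}$.

\medskip\noindent\emph{The construction.} By recursion we give each $j<\omega$ a \emph{centre} $x_j\in\Gamma$, a set $O_j\in P$ containing $x_j$, and finitely many \emph{arrows} $j\to i$ with $i<j$. An arrow has a \emph{label} $s$, which is either $\{1\}$ or a member of $\bC$. We always require $O_js\subseteq O_i$, and if $s\in\bC$ we require that $O_j\times s$ be safe.

A path $j=j_n\to\dots\to j_0=i$ with successive labels $s_n,\dots,s_1$ determines the compact set $x_js_n\cdots s_1$, which we call a \emph{piece} of $i$. The empty path gives the piece $\{x_i\}$. Let $E_i^m$ be the union of the finitely many pieces of $i$ coming from paths with $j\le m$.

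Each $j$ gets an arrow with label $\{1\}$ to the last earlier index with the same centre, if there is one. In addition each $j$ attends to one of the following tasks, in such an order that every task is eventually attended to.
\begin{enumerate}
\item[(T1)] Given $x\in\Gamma$ and $O\in P$ with $x\in O$, make $x_j=x$ and $O_j\subseteq O$.
\item[(T2)] Given $i<j$ and $t\in s_0\in\bC$ with $x_it^{-1}\in\Gamma$, make $x_j=x_it^{-1}$ and add an arrow $j\to i$ with a label $s$ such that $t\in s\subseteq s_0$.
\item[(T3)] Given $i<j$ and $x\in\Gamma\cap E_i^{j-1}$, make $x_j=x$ and add an arrow $j\to i$ with label $\{1\}$.
\end{enumerate}
Task (T2) can be carried out by Lemma~\ref{move} and the existence of safe rectangles. Task (T3) can be carried out because $E_i^{j-1}\subseteq O_i$. Finitely many demands on $O_j$ can be met at once, since the members of $P$ containing $x_j$ form a filter.

We impose one more requirement. Before treating $j=m+1$, choose an open normal subgroup $U_m$, contained in the previous ones, such that
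\[
z_n\notin E_i^m\ \Longrightarrow\ z_n\notin E_i^mU_m\qquad(i,n\le m).
\]
If $j$ attends to (T2), take $s\subseteq tU_m$. Then every arrow $j\to i$, with label $s$, satisfies $x_js\subseteq E_i^mU_m$. By the normality of $U_m$ it follows that $E_i^{m+1}\subseteq E_i^mU_m$ for all $i\le m$.

Let $K_i$ be the closure of $\bigcup_mE_i^m$, and let $\cK=\{K_i:i<\omega\}$. Then $x_i\in K_i\subseteq O_i$, and $K_js\subseteq K_i$ for every arrow $j\to i$ with label $s$. In particular the sets $K_j$ with a given centre decrease. Moreover $K_i\subseteq E_i^mU_m$ for all $m\ge i$. Therefore
\begin{equation}\label{closure}
\text{every point of $K_i\cap(\Gamma\cup Z)$ lies in a piece of $i$.}
\end{equation}

\noindent{\bf Claim:} $K_i\cap Z=\emptyset$ for all $i$.

\medskip

Suppose $x\in\Gamma$, $f(x)\ne x$ and $f(x)\in K_i$. By (\ref{closure}), $f(x)=x_ju_n\cdots u_1$ with $u_l\in s_l$, for some path as above. Put $w_n=x_j$ and $w_{l-1}=w_lu_l$. Then $w_l\in O_{j_l}$ for all $l$. These points form a walk in the Cayley graph, possibly with pauses, from a point of $\Gamma$ to $f(x)$. So $\sigma(x)$ is defined.

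We have seen that $x\sigma(x)\notin\Gamma$. Since $\Gamma$ is connected and there are no cycles, the edge from $x$ to $x\sigma(x)$ separates $\Gamma$ from $f(x)$. The walk must cross it, so $w_l=x$ and $u_l=\sigma(x)$ for some $l$. This contradicts the safety of $O_{j_l}\times s_l$, and the Claim is proved.

\medskip\noindent\emph{Verification.} Let $x\in\Gamma$ and $K\in P\cup\cK$. If $x\in K$, then some $K_j$ with centre $x$ is contained in $K$. This follows from (T1) if $K\in P$, and from (\ref{closure}) and (T3) if $K\in\cK$. If $x\notin K$, then some $K_j$ with centre $x$ is disjoint from $K$, by (T1) applied to a clopen set.

Every member of $P\cup\cK$ meets $\Gamma$, so $\cK$ is dense and (S1) holds. Condition (S2) follows from (T2). For (S3), pick $x\in\Gamma\cap K$ and a set $K_i\subseteq K'$. Apply (T2) repeatedly along the path in $\Gamma$ from $x_i$ to $x$, and shrink the last set so that it is contained in $K$. This proves (a).

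The same observation shows that a subset of $P$ is predense in $P\cup\cK$ as soon as its union contains $\Gamma$. This gives (b). It also gives (c), because every $x\in\Gamma$ satisfies $f(x)=x$ or $f(x)\notin K$ by the Claim, and hence lies in a member of $D_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hide}]
We work in $L$ and make all choices $<_L$-least. Let $f_\alpha$, $\alpha<\omega_1$, list the Borel functions $\X\to\X$. Let $\langle A_\alpha:\alpha<\omega_1\rangle$ be a $\diamondsuit$-sequence, so that every $A\subseteq L_{\omega_1}$ satisfies $A\cap L_\alpha=A_\alpha$ for stationarily many $\alpha$.

Let $P_0$ consist of the non-empty clopen sets, and take unions at limit stages. Given $P_\alpha$, let $N_\alpha$ be a countable $L_\gamma\models\mathrm{ZFC}^-$ which contains $A_\alpha$, $f_\alpha$ and the construction so far, and in which $P_\alpha$ is countable. Lemma~\ref{extend}, applied to $N_\alpha$, $P_\alpha$ and $f_\alpha$, gives a family $\cK_\alpha$. Let $P_{\alpha+1}=P_\alpha\cup\cK_\alpha$, and finally let $\bP=\bigcup_{\alpha<\omega_1}P_\alpha$. This is a system.

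By Lemma~\ref{extend}(b) and induction, every predense subset of $P_\alpha$ in $N_\alpha$ is predense in $\bP$. If $A$ is a maximal antichain of $\bP$, there is $\alpha$ such that $A\cap P_\alpha=A_\alpha$ is predense in $P_\alpha$. Then $A=A_\alpha$. Hence $\bP$ is c.c.c.

Let $y$ be generic, and let $t$ be Cohen over $L[y]$. By Lemma~\ref{move}, $yt$ is generic and $t$ is Cohen over $L[yt]$. In particular $y\notin L$, since otherwise $t\in L[yt]$.

(1) For $f=f_\alpha$ let $\cK(f)=\cK_\alpha$. This set and the sets $D_K$, $K\in\cK_\alpha$, belong to $N_{\alpha+1}$, so they are predense in $\bP$. A generic $y$ is $P_\alpha$-generic over $N_\alpha$ and lies in a member of each $D_K$. Thus $f(y)=y$ or $f(y)\notin K$.

(2) Let $\phi$ be a sentence with parameters in $L$. Say that $K\in\bP$ is \emph{positive} if $(K,T)$ forces $\phi$. Since $\bC$ is homogeneous, it suffices to show that if some condition is positive, then the positive conditions are dense. Suppose $K$ is positive and $Ks\subseteq K'$. Take a generic $y\in K$, and $t\in s$ Cohen over $L[y]$. Then $L[yt][t]=L[y][t]$ satisfies $\phi$ and $yt\in K'$. So $K'$ has a positive extension. The conclusion now follows by induction along a chain given by (S3).

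(3) Let $\dot O_n$, $n<\omega$, be names for dense open subsets of $\omega^\omega$. Let $A$ be the set of tuples $(K,s,n,u)$, with $u\in\omega^{<\omega}$, such that $(K,s)$ forces every sequence extending $u$ into $\dot O_n$. There is $\alpha$ such that $A\cap L_\alpha=A_\alpha$, $\bP\cap L_\alpha=P_\alpha$, and for each $n$ every triple $(K,s,u)$ with $K\in P_\alpha$ can be strengthened in all three coordinates to one with $(K',s',n,u')\in A_\alpha$. By the Baire category theorem in $N_\alpha$, there is $z\in\omega^\omega\cap N_\alpha$ such that all the sets
\[
\{(K,s):(K,s,n,z\rest m)\in A_\alpha\text{ for some }m\},\qquad n<\omega,
\]
are dense in $P_\alpha\times\bC$. They are predense in $\bP\times\bC$, because for each $s_0\in\bC$ the first coordinates of their members with $s\subseteq s_0$ form a dense subset of $P_\alpha$ in $N_\alpha$. Hence $z$ is forced to lie in every $\dot O_n$.
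\end{proof}

We record a by-product. By the c.c.c., every point of $\X$ in $L[y]$ is $f(y)$ for a Borel function $f$ in $L$. So by (1), $y$ is the only generic point in $L[y]$. Together with (2) this gives:

\begin{corollary}
If $y$ is generic and $c$ is Cohen over $L[y]$, then $\HOD^{L[y]}=L[y]\neq L$ and $\HOD^{L[y][c]}=L$.\qed
\end{corollary}

\section{Total isomorphisms}

We now add the countably closed preparation. Let $\cB$ be the set of Borel subsets of $\X$ in $L$, and let $\bQ=\Fn(\omega_2\times\omega_1,\cB,\omega_1)^L$. This is the usual $\aleph_2$-c.c.\ forcing for adding $\aleph_2$ Cohen subsets of $\omega_1$. Let $(g,y,c)$ be $\bQ\times\bP\times\bC$-generic over $L$, with $g\colon\omega_2\times\omega_1\to\cB$, and put
\[
\Omega=L[g][y][c].
\]
The reals of $\Omega$ are those of $L[y][c]$.

Suppose $z\in\Omega$ is generic in the sense of Theorem~\ref{hide}. Since $\bP$ is c.c.c.\ in $L[g]$, the point $z$ is also generic over $L[g]$. We write $V_z=L[g][z]$. Every countable set of ordinals in $V_z$ is in $L[z]$. For $b\colon\omega_1\to\cB$ let
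\[
b[z]=\{\alpha<\omega_1:z\in b(\alpha)\}.
\]
Every subset of $\omega_1$ in $V_z$ is $b[z]$ for some $b\in L[g]$: let $b(\alpha)$ be the union of a maximal antichain among the conditions that force $\alpha$ into the set.

A \emph{base} for $z$ is a decreasing sequence $\cN=\langle N_n:n<\omega\rangle\in\Omega$ of uncountable subsets of $\omega_1$, each in $V_z$, with empty intersection. Two subsets of $\omega_1$ in $V_z$ have the same \emph{germ} with respect to $\cN$ if they agree on some $N_n$. The germs form a Boolean algebra $\mathbb{A}(z,\cN)$, and the germs of countable sets form an ideal $\mathbb{I}(z,\cN)$. Finite sets have germ zero.

\begin{definition}
An order isomorphism $\Phi\colon\mathbb{I}(y_0,\cN^0)\to\mathbb{I}(y_1,\cN^1)$ is \emph{total} if for every $a\in\mathbb{A}(y_0,\cN^0)$ there is $b\in\mathbb{A}(y_1,\cN^1)$ such that
\[
\Phi(a\wedge i)=b\wedge\Phi(i)\quad\text{for all }i\in\mathbb{I}(y_0,\cN^0),
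\]
and the same holds for $\Phi^{-1}$.
\end{definition}

\begin{theorem}\label{rigid}
Suppose $y_0,y_1\in\Omega$ are generic and $\cN^0,\cN^1$ are bases for them. If $\Omega$ contains a total isomorphism $\Phi\colon\mathbb{I}(y_0,\cN^0)\to\mathbb{I}(y_1,\cN^1)$, then $y_0=y_1$.
\end{theorem}

The plan is as follows. We let $\Phi$ respond to a generic sequence of Borel sets evaluated at $y_0$. A tree of descending sequences of conditions, in the spirit of \cite[Section 5]{SVW}, shows that on a suitable countable set the response is computed by ultrafilters belonging to $V_{y_1}$. This step also uses a Baire category argument of the kind familiar from the study of automorphisms of $\cP(\omega)/\mathrm{fin}$ (see \cite{Ve}). If $y_0\ne y_1$, these ultrafilters converge to points different from $y_1$. Theorem~\ref{hide}(1) then produces a non-zero germ whose image is zero.

\begin{proof}
Write $V_i$ for $V_{y_i}$. For countable subsets $A\in V_0$ and $B\in V_1$ of $\omega_1$, write $A\sim B$ if $\Phi$ maps the germ of $A$ to the germ of $B$. This relation respects intersections, unions and differences.

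By the $\aleph_2$-c.c.\ there is $\xi<\omega_2$ such that the relation $\sim$ and both bases belong to $\Lambda[y][c]$, where $\Lambda=L[g\rest(\xi\times\omega_1)]$. Let $\bQ'$ be the remaining part of $\bQ$. Put $g_0=g(\xi,\cdot)$ and $g_1=g(\xi+1,\cdot)$. By totality there are $b_0,b_1\colon\omega_1\to\cB$ in $L[g]$ such that, whenever $A\sim B$,
\begin{equation}\label{respond}
g_0[y_0]\cap A\sim b_0[y_1]\cap B\qquad\text{and}\qquad b_1[y_0]\cap A\sim g_1[y_1]\cap B.
\end{equation}
Fix $\bQ'$-names $\dot b_0,\dot b_1\in\Lambda$ for these functions, and a condition $r\in\bQ'$ which forces (\ref{respond}) over $\Lambda[y][c]$. By the c.c.c.\ there is $H\colon\omega_1\to\omega_1$ in $\Lambda$ such that every interval $[\gamma,H(\gamma))$ meets every $N^0_n$.

In $\Lambda$, choose countable elementary submodels $M_0\in M_1\in\cdots$ of a large $(H_\theta,\in,\lhd)$, where $\lhd$ is a well-order. We take $M_0$ to contain $\xi$, $r$, $\dot b_0$, $\dot b_1$, $H$ and the map $f\mapsto\cK(f)$. Let
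\[
\delta_k=M_k\cap\omega_1,\qquad\delta=\sup_k\delta_k,\qquad\cB_k=\cB\cap M_{k+1}.
\]
For $\beta<\delta$ let $\ell(\beta)$ be the least $k$ with $\beta<\delta_{k+1}$. A \emph{ladder} is a sequence $\langle p_k:k<\omega\rangle\in\Lambda$ with $\delta_k\le p_k<\delta_{k+1}$ for all $k$. We shall repeatedly use the following consequence of Theorem~\ref{hide}(3).
\begin{enumerate}
\item[(B)] If $\langle S_k:k<\omega\rangle\in\Lambda$ is a sequence of non-empty countable sets, then every comeagre subset of $\prod_kS_k$ in $\Omega$ has an element in $\Lambda$.
\end{enumerate}

\noindent{\bf Claim 1:} $\delta\sim\delta$.

\medskip

Let $\delta\sim B$, and choose $A\subseteq\delta$ with $A\sim B\setminus\delta$. There is $r'\le r$ whose domain is contained in $\bigcup_kM_k$ and which decides $\dot b_1\rest\delta$. So $r'$ decides the set $A'=b_1[y_0]\cap A$, but says nothing about $g_1$ above $\delta$. We can extend $r'$ so that $g_1$ has the constant value $\X$ on a countable interval covering $B\setminus\delta$, and also so that it has the constant value $\emptyset$ there. By (\ref{respond}), $A'\sim B\setminus\delta$ and $A'\sim\emptyset$. Hence $B\setminus\delta$ has germ zero. The same argument applies to $\Phi^{-1}$, which proves Claim 1.

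\medskip

For a ladder $\langle p_k\rangle$ with range $x$, and for $\vec a\in\prod_k\cB_k$, let $x[\vec a]=\{p_k:y_0\in a_k\}$.

\medskip

\noindent{\bf Claim 2:} Let $\langle p_k\rangle$ be a ladder with range $x$. There are, in $V_1$, a set $x^*\subseteq\delta$ with $x\sim x^*$ and maps $\beta\mapsto e(\beta)$ and $\beta\mapsto u_\beta$ defined on $x^*$. There is also a sequence $\langle\pi_\beta:\beta<\delta\rangle\in\Lambda$ of functions $\pi_\beta\colon\cB\to\cB$ with $\pi_\beta\in M_{\ell(\beta)+1}$. They satisfy:
\begin{enumerate}
\item[(i)] $e(\beta)\le\ell(\beta)$, and $u_\beta$ is an ultrafilter on $\cB_{e(\beta)}$.
\item[(ii)] $x[\vec a]\sim\{\beta\in x^*:a_{e(\beta)}\in u_\beta\}$ for every $\vec a\in\Lambda\cap\prod_k\cB_k$.
\item[(iii)] If $e(\beta)=\ell(\beta)$, then $u_\beta=\{a\in\cB_{\ell(\beta)}:y_1\in\pi_\beta(a)\}$.
\end{enumerate}
The same holds with the two sides interchanged.

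\medskip

Working in $\Lambda$, we define conditions $r_h\in M_{k+1}$ for $h\in\prod_{j<k}\cB_j$, with the domain of $r_h$ contained in $M_k$. Let $r_\emptyset=r$. Suppose $r_h$ is given, and let $\beta_0,\beta_1,\dots$ be the $\lhd$-least enumeration of $\delta_{k+1}$. For every $a\in\cB$, let $r^0_{h,a}$ be obtained from $r_h$ by putting $g_0(p_k)=a$. Let $r^{n+1}_{h,a}$ be the $\lhd$-least extension of $r^n_{h,a}$ which decides $\dot b_0(\beta_n)$. For each fixed $n$ the function $a\mapsto r^n_{h,a}$ belongs to $M_{k+1}$. Hence, for every $\beta<\delta_{k+1}$, so does the function $\pi_{h,\beta}\colon\cB\to\cB$ which sends $a$ to the value decided for $\dot b_0(\beta)$. For $a\in\cB_k$ we put $r_{h\cat a}=\bigcup_nr^n_{h,a}$. This condition belongs to $M_{k+2}$, and its domain is contained in $M_{k+1}$.

For $\vec a\in\prod_k\cB_k$ let
\[
R(\vec a)=\{\beta<\delta:y_1\in\pi_{\vec a\rest\ell(\beta),\beta}(a_{\ell(\beta)})\}.
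\]
Whether $\beta\in R(\vec a)$ depends only on $a_0,\dots,a_{\ell(\beta)}$. By Claim 1 we can fix $x'\subseteq\delta$ with $x\sim x'$. If $\vec a\in\Lambda$, then $\bigcup_kr_{\vec a\rest k}$ is a condition below $r$. It forces $g_0[y_0]\cap x=x[\vec a]$ and $b_0[y_1]\cap\delta=R(\vec a)$. So by (\ref{respond}),
\begin{equation}\label{lift}
x[\vec a]\sim R(\vec a)\cap x'\qquad\text{for all }\vec a\in\Lambda\cap\textstyle\prod_k\cB_k .
\end{equation}

Consider the space of triples $(\vec a^{\,0},\vec a^{\,1},\vec a^{\,2})$ such that, for each $k$, the sets $a^0_k,a^1_k,a^2_k\in\cB_k$ partition $\X$. Empty parts are allowed. For a triple in $\Lambda$, the three sets $x[\vec a^{\,l}]$ partition $x$. So by (\ref{lift}) there is $n$ such that every $\beta\in x'\cap N^1_n$ lies in exactly one of the sets $R(\vec a^{\,l})$. For fixed $n$ this is a closed condition on the triple. By (B), it holds for some $n$ and for all triples extending some $(h^0,h^1,h^2)$, say of length $m$.

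Let $\mathbb{B}$ be the product algebra $\prod_{k\ge m}\cB_k$. For $\beta<\delta$ and $\vec a\in\mathbb{B}$, let $\mu^l_\beta(\vec a)$ be $1$ if $\beta\in R(h^l\cat\vec a)$, and $0$ otherwise. The sets $x[h^l\cat\vec 0]$ are finite. So by (\ref{lift}), after increasing $n$, we have $\mu^l_\beta(\vec 0)=0$ for all $\beta\in x'\cap N^1_n$ and $l<3$. Put $x^*=x'\cap N^1_n$. For $\beta\in x^*$ and every partition $(\vec a^{\,0},\vec a^{\,1},\vec a^{\,2})$ of unity in $\mathbb{B}$,
\[
\mu^0_\beta(\vec a^{\,0})+\mu^1_\beta(\vec a^{\,1})+\mu^2_\beta(\vec a^{\,2})=1.
\]
Taking one part to be zero, we see that the three functions coincide. It follows that they are a finitely additive two-valued probability measure on $\mathbb{B}$. This measure depends only on the coordinates up to $\ell(\beta)$. So it concentrates on one coordinate $e(\beta)$ with $m\le e(\beta)\le\ell(\beta)$, where it is given by an ultrafilter $u_\beta$.

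This proves (i). Changing finitely many coordinates of $\vec a$ does not change the germ of $x[\vec a]$, so (\ref{lift}) gives (ii). For (iii), let $\pi_\beta=\pi_{h,\beta}$, where $h$ is the initial segment of $h^0\cat\vec 0$ of length $\ell(\beta)$. All these objects are defined from $y_1$, $x^*$ and elements of $\Lambda$, so they lie in $V_1$. Claim 2 is proved.

\medskip

By (B) and the choice of $H$, there is a ladder $\langle p_k\rangle$ whose range $x$ has non-zero germ. We fix it, together with the objects given by Claim 2. Taking each $a_k$ to be $\X$ or $\emptyset$ in (ii), we get
\begin{equation}\label{index}
\{p_j:j\in K\}\sim\{\beta\in x^*:e(\beta)\in K\}\qquad\text{for all }K\subseteq\omega\text{ in }\Lambda .
\end{equation}
Applied to cofinite $K$, this shows that $e$, and hence $\ell$, is unbounded on every $x^*\cap N^1_n$.

\medskip

\noindent{\bf Claim 3:} For some $n$, every $\beta\in x^*\cap N_n^1$ with $\ell(\beta)\ge n$ has $e(\beta)=\ell(\beta)$.

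\medskip

Suppose not. Then every $x^*\cap N^1_n$ contains points $\beta$ with $e(\beta)<\ell(\beta)$ and with $\ell(\beta)$ arbitrarily large. By (B) there are a ladder $\langle q_k\rangle$ and a sequence $\langle j_k\rangle\in\Lambda$ of integers with $-1\le j_k<k$ such that
\[
B=\{q_k:q_k\in x^*\text{ and }e(q_k)=j_k\}\in V_1
\]
has non-zero germ. Apply Claim 2 to $\Phi^{-1}$ and $\langle q_k\rangle$. We get a set $z^*\in V_0$ and a function $e'$ on $z^*$, with $e'(p)\le\ell(p)$, such that
\begin{equation}\label{indextwo}
\{p\in z^*:e'(p)\in K'\}\sim\{q_k:k\in K'\}\qquad\text{for all }K'\subseteq\omega\text{ in }\Lambda .
\end{equation}
Choose $A\subseteq x\cap z^*$ with $A\sim B$. Given $K\subseteq\omega$ in $\Lambda$, let $K'=\{k:j_k\in K\}$. By (\ref{index}) and (\ref{indextwo}), both
\[
\{p_j\in A:j\in K\}\qquad\text{and}\qquad\{p_j\in A:j_{e'(p_j)}\in K\}
\]
correspond under $\sim$ to $\{q_k\in B:k\in K'\}$. So they have the same germ. But $j_{e'(p_j)}<e'(p_j)\le j$, and $A$ meets every $N^0_n$ in an infinite set. Hence for comeagre many $K$ the two sets differ on every $N^0_n$. This contradicts (B), and Claim 3 is proved.

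\medskip

Assume now that $y_0\ne y_1$. Choose a clopen $O\subseteq\X$ with $y_0\in O$ and $y_1\notin O$. By (ii), applied to the constant sequence with value $O$, there is $n$ such that $O\in u_\beta$ for all $\beta\in x^*\cap N^1_n$. Call $\beta\in x^*$ \emph{good} if $O\in u_\beta$ and $e(\beta)=\ell(\beta)$. By Claim 3, every $N^1_n$ contains good points $\beta$ with $\ell(\beta)$ arbitrarily large.

For $\beta<\delta$ we define a Borel function $f_\beta\colon\X\to\X$. If the clopen sets $C$ with $w\in\pi_\beta(C)$ form an ultrafilter on the clopen algebra, then $f_\beta(w)$ is the point in their intersection. Otherwise $f_\beta(w)=w$. We have $f_\beta\in L\cap M_{\ell(\beta)+1}$, and therefore $\cK(f_\beta)\subseteq\cB_{\ell(\beta)}$.

Suppose $\beta$ is good. By (iii), $u_\beta$ contains every clopen neighbourhood of $f_\beta(y_1)$. Since $O\in u_\beta$, we have $f_\beta(y_1)\in O$, so $f_\beta(y_1)\ne y_1$. By Theorem~\ref{hide}(1), $f_\beta(y_1)$ lies outside every $K\in\cK(f_\beta)$. These sets are closed, so
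\begin{equation}\label{miss}
u_\beta\cap\cK(f_\beta)=\emptyset\qquad\text{for all good }\beta .
\end{equation}

By (B) there is a ladder $\langle q_k\rangle$ such that the set $B\in V_1$ of its good points has non-zero germ. Choose $A\subseteq x$ with $A\sim B$. Then $A$ meets every $N^0_n$ in an infinite set. Each $\cK(f_{q_k})$ is predense, so one of its members contains $y_0$. By (B) once more, there is
\[
\vec a\in\Lambda\cap\textstyle\prod_k\cK(f_{q_k})
\]
such that $x[\vec a]\cap A$ has non-zero germ. On the other hand, (ii) and (\ref{miss}) give
\[
x[\vec a]\cap A\ \sim\ \{q_k\in B:a_k\in u_{q_k}\}=\emptyset .
\]
This contradicts the injectivity of $\Phi$.
\end{proof}

\section{Recovering the real}

\begin{proof}[Proof of Theorem~\ref{main}]
Our model is $V=L[g][y]$. It has the same cardinals as $L$ and satisfies GCH, by the usual counting of names. Its Cohen extension is the model $\Omega$ of the previous section.

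We have $\Omega=L[y][c][g]$, and $\bQ$ is a homogeneous poset from $L$. So the truth of a second order sentence about the continuum of $\Omega$ is a statement about $L[y][c]$ with parameters in $L$. By Theorem~\ref{hide}(2) it is decided by the weakest condition. Hence $\SecC\in L$.

Let $D\in V$ be any suitable set. Enumerate it in $V$ in order type $\omega_1$, and choose a decreasing sequence of rational intervals shrinking to the Cohen point of the line. The traces of these intervals on $D$ form a base $\cN^0$ for $y$. The part of $\Germ$ below $[D]$ is thereby identified with $\mathbb{A}(y,\cN^0)$, and $I_D$ with $\mathbb{I}(y,\cN^0)$.

For $z\in\X$ in $\Omega$, let
\[
\cP_z=\{Y\subseteq\omega_1:Y\cap\gamma\in L[z]\text{ for all }\gamma<\omega_1\},
\]
and let $\Theta(z)$ be the conjunction of the following statements.
\begin{enumerate}
\item $z$ is generic, and there is a Cohen real $d$ over $L[z]$ such that every real is in $L[z][d]$.
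\item There are a decreasing sequence $\cN$ of uncountable members of $\cP_z$ with empty intersection, and an isomorphism from $I_D$ onto the $\cN$-germs of countable members of $\cP_z$. This isomorphism is total with respect to the germs below $[D]$ on one side and the $\cN$-germs of members of $\cP_z$ on the other.
\end{enumerate}

\noindent{\bf Claim:} In $\Omega$, $\Theta(z)$ holds if and only if $z=y$.

\medskip

Suppose $z$ satisfies the first clause. Then $L[z][d]=L[y][c]$, so $\Omega=V_z[d]$. Also $d$ is Cohen over $V_z$, which has the same reals as $L[z]$. Every subset of $\omega_1$ in $V_z$ belongs to $\cP_z$. Conversely, if $Y\in\cP_z$, then one of the countably many Cohen conditions in the filter of $d$ decides $Y\cap\gamma$ over $V_z$ for unboundedly many $\gamma$. So $Y\in V_z$. Thus $\cP_z$ is the power set of $\omega_1$ in $V_z$.

The second clause therefore asserts the existence of a total isomorphism from $\mathbb{I}(y,\cN^0)$ onto some $\mathbb{I}(z,\cN)$, and Theorem~\ref{rigid} gives $z=y$. For $z=y$, both clauses are witnessed by $c$, $\cN^0$ and the identification made above. The Claim is proved.

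\medskip

The set $I_D$ has cardinality $\aleph_1$. So second order logic over $I_D$ interprets $H_{\omega_2}^\Omega$, together with all functions from $I_D$ into it, by means of well-founded extensional relations. The first clause of $\Theta$ and the family $\cP_z$ are definable in $H^\Omega_{\omega_2}$. The isomorphism in the second clause is a function on $I_D$, and its totality is expressed with quantifiers over $I_D$, $\Germ$ and $\cP_z$. Hence $\Theta$ is expressible in the language of Corollary~\ref{second}.

Recall that $y\in\prod_i\Sigma_i$. For $i<\omega$ and $a\in\Sigma_i$, apply Corollary~\ref{second} to the formula
\[
\exists z\,(\Theta(z)\wedge z(i)=a).
\]
By the Claim, the resulting monadic sentence is true in $(\R,<)$ of $V$ if and only if $y(i)=a$. So $y\le_T\Mon$, and therefore $\Mon\notin L$.

Similarly, given a second order sentence $\phi$, apply Corollary~\ref{second} to the formula which says that, for some $z$ with $\Theta(z)$, the sentence $\phi$ holds on $\omega_1$ when its quantifiers range over the relations coded by members of $\cP_z$. Since $\cP_y$ is the power set of $\omega_1$ in $V$, and CH holds, this reduces $\Sec$ to $\Mon$. The reduction of $\Mon$ to $\Sec$ is trivial.
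\end{proof}

If $V=L$, then $H_{\omega_2}^V=L_{\omega_2}$ is definable in $H_{\omega_2}^{V[c]}$, so $\Mon\le_T\Sec\le_T\SecC$. Together with Theorem~\ref{main} this gives:

\begin{corollary}
If ZFC is consistent, then the statement $\Mon\le_T\SecC$ is independent of $\mathrm{ZFC}+\mathrm{GCH}$.\qed
\end{corollary}

In the model of Theorem~\ref{main}, the monadic theory of the real line of $V[c]$ is recursive in $\SecC$ and hence constructible, while that of $V$ is not. Thus we also obtain:

\begin{corollary}
It is consistent with GCH that adding one Cohen real changes the monadic theory of the real line.\qed
\end{corollary}

In conclusion, although monadic formulas can only examine the line locally, the behaviour of all sets of reals near a Cohen point can carry information about the ground model which the Cohen extension itself has lost.

\section{Open questions}

Our results show that the lower bound $\SecC$ is not exact. They do not decide whether the upper bound is, which is Shelah's original conjecture \cite[Conjecture 7D]{Sh75}.

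\begin{problem}
Does ZFC prove $\Mon\equiv_T\Sec$?
\end{problem}

The model $L[y]$, without the preparation, is a natural test case. There too $\SecC$ is constructible and $\Sec$ is not, so at least one of the two bounds fails to be exact. Our proof of Theorem~\ref{rigid} uses the generic sequences in an essential way, and we do not know which bound it is.

\begin{problem}
If $y$ is generic in the sense of Theorem~\ref{hide}, is the monadic theory of the real line of $L[y]$ constructible?
\end{problem}

Finally, we used $L$ to make $\bP$ definable in third order arithmetic.

\begin{problem}
Can $\Mon\not\le_T\SecC$ be forced over every model of set theory? In particular, is it consistent with a supercompact cardinal?
\end{problem}

\end{document}
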